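\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\rem}{\mathrm{Rm}}
\newcommand{\ric}{\mathrm{Ric}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Optimal curvature conditions for the compactness of K\"ahler--Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Cao and Sesum proved that compact shrinking K\"ahler--Ricci solitons of
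complex dimension $n$, with curvature bounded in $L^n$ and with lower bounds
on Ricci curvature and entropy, subconverge to an orbifold. For $n\ge3$ we
show that a bound on $\int\Phi(|\rem|)$, where $\Phi(t)/t^2$ is nondecreasing,
forces smooth subconvergence if and only if
$\int^\infty\Phi(t)t^{-n-1}dt=\infty$. No other hypothesis is needed, and the
solitons may be noncompact. For compact solitons, an $L^p$ bound with $p>2$
forces the singular set of the limit to have complex codimension greater than
$p$. In the other direction, with no curvature hypothesis, we bound the
curvature by a power of the distance to subvarieties of the same dimension as
the singular set. It follows that the curvature is bounded in $L^p$ for some
$p>2$ exactly when the limit is smooth in complex codimension two.
\end{abstract}

\section{Introduction}

This paper is about degenerations of self-similar solutions of the
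K\"ahler--Ricci flow
$$\partial_t\omega=\omega-\ric(\omega).$$
Throughout, $n\ge3$ denotes the \emph{complex} dimension.

\begin{definition}
A \emph{soliton} is a complete connected K\"ahler manifold $(M,g)$ with a real
function $f$ such that $\nabla^{1,0}f$ is holomorphic and
\begin{equation}\label{eq-soliton}
\ric(\omega)+\sqrt{-1}\,\partial\bar\partial f=\omega .
\end{equation}
We write $o$ for a minimum point of $f$.
\end{definition}

Cao and Sesum \cite{CS} considered sequences of compact solitons with an upper
bound on $\int|\rem|^n$, a lower bound on $\ric$, and a lower bound on
Perelman's entropy $\mu(g,1/2)$. They showed that a subsequence converges to
an orbifold soliton with finitely many singular points. The same conclusion
was later reached for Riemannian solitons without the Ricci bound
\cite{We,ZZ}, and for noncompact ones \cite{HM}. If the integral bound is
dropped, one still has a limit, with a singular set of real codimension at
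least four \cite{TZ,PSS,LLW}. The entropy bound is automatic, by Guo, Phong,
Song and Sturm \cite{GPSS} in the compact case and by J.~Zhang \cite{JZ} in
general. The scalar curvature is also bounded in terms of $n$ \cite{GPSS,LZ}.

So every sequence of solitons has a subsequential limit, possibly singular.
We study how its singularities are related to the integrability of the full
curvature tensor. Our first theorem identifies the integral bounds that
exclude singularities altogether.

\begin{theorem}\label{thm-smooth}
Let $\Phi:[0,\infty)\to[0,\infty)$ be such that $\Phi(t)/t^2$ is
nondecreasing and $\Phi(0)=0$.
\begin{enumerate}
\item[(a)] At every point $x$ of a soliton, either $|\rem|(x)\le C^2$ or
\begin{equation}\label{eq-main}
\int_C^{|\rem|(x)/C}\frac{\Phi(t)}{t^{n+1}}\,dt\le
C\int_{B(x,1)}\Phi(|\rem|)\,dV .
\end{equation}
Here $C$ depends only on $n$ and an upper bound for $\dist(x,o)$. If $M$ is
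compact then $C=C(n)$, and in particular
$$\sup_M|\rem|\le C^2\exp\Big(C\int_M|\rem|^n\,dV\Big).$$
\item[(b)] Suppose that $\int_1^\infty\Phi(t)t^{-n-1}dt=\infty$. Let
$(M_i,g_i,o_i)$ be solitons with
$\sup_i\int_{B(o_i,D)}\Phi(|\rem|)\,dV<\infty$ for each $D$. Then a
subsequence converges in the pointed $C^\infty$ topology to a smooth soliton.
The limit is compact if the $M_i$ are.
\item[(c)] There are compact K\"ahler--Einstein solitons $M_i$ with
$Q_i=\sup|\rem|\to\infty$ and
$\int_{M_i}\Phi(|\rem|)\,dV\le C\int_1^{4Q_i}\Phi(t)t^{-n-1}dt$ for every
$\Phi$. Thus \eqref{eq-main} is sharp up to constants, and {\rm(b)} fails
whenever the integral converges.
\end{enumerate}
\end{theorem}

The orbifold points allowed in \cite{CS} therefore never form when $n\ge3$.
Even a bound on $\int|\rem|^n/\log(e+|\rem|)$ gives smooth convergence, while
a bound on $\int|\rem|^n/\log^2(e+|\rem|)$ does not. To describe what happens
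below this threshold we restrict to compact solitons.

\begin{definition}\label{def-conv}
Fix a sufficiently divisible integer $m=m(n)$. Compact solitons $M_i$
\emph{converge} to a metric space $X=\cR\sqcup\cS$ if
\begin{enumerate}
\item[(a)] they converge in the Gromov--Hausdorff sense, and smoothly on the
regular set $\cR$;
\item[(b)] the embeddings $F_i:M_i\to\PP^N$ given by $L^2$-orthonormal bases
of $H^0(K_{M_i}^{-m})$ converge uniformly to a homeomorphism $F$ from $X$ onto
a normal projective variety, which maps $\cR$ biholomorphically onto the
smooth locus.
\end{enumerate}
For $x\in X$ let $q(x)\ge2$ be the complex codimension of $\cS$ at $x$, with
$q(x)=\infty$ on $\cR$. The curvature is \emph{bounded in $L^p$ near $x$} if
$\sup_i\int_{B(x_i,r)}|\rem|^p<\infty$ for some $r>0$ and some $x_i\to x$.
\end{definition}

By \cite{PSS,GPSS}, which build on Donaldson and Sun \cite{DS1}, every
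sequence of compact solitons has a subsequence that converges in this sense.

\begin{theorem}\label{thm-range}
There is $\kappa=\kappa(n)\in(0,1]$ such that the following hold whenever
$M_i\to X$ and $x\in X$.
\begin{enumerate}
\item[(a)] If the curvature is bounded in $L^p$ near $x$ and $p>2$, then
$q(x)>p$.
\item[(b)] The curvature is bounded in $L^p$ near $x$ for every
$p<2+\kappa\,(q(x)-2)$.
\end{enumerate}
\end{theorem}

For instance, when $n\ge4$ an $L^{n-1}$ bound already leaves only finitely
many singular points. Part (b) comes from a pointwise estimate that needs no
curvature hypothesis. Subvarieties take the place of the finitely many
concentration points of \cite{CS}.

\begin{theorem}\label{thm-pointwise}
Let $M_i\to X$ and $x_i\to x\in\cS$. There are $r_0,\Lambda>0$ and, for large
$i$, subvarieties $V_i\subset M_i$ of pure codimension $q(x)$ and
anticanonical degree at most $C(n)$, such that
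$$|\rem|\le\Lambda\,\dist(\cdot,V_i)^{-2/\kappa}\qquad\text{on }B(x_i,r_0).$$
For every $r\le1$, $V_i$ is covered by $C(n)r^{2q(x)-2n}$ balls of radius $r$.
\end{theorem}

\begin{corollary}\label{cor-gap}
There is $\epsilon=\epsilon(n)>0$ such that, for $M_i\to X$, the following are
equivalent.
\begin{enumerate}
\item[(a)] $\cS$ has complex codimension at least three.
\item[(b)] $\sup_i\int_{M_i}|\rem|^{2+\epsilon}<\infty$.
\item[(c)] $\sup_i\int_{M_i}|\rem|^{p}<\infty$ for some $p>2$.
\item[(d)] $\liminf_i\int_{\{|\rem|>T\}}|\rem|^2<\epsilon$ for some $T$.
\end{enumerate}
\end{corollary}

For $n=3$ this is a necessary and sufficient condition for the limit to have
isolated singularities. Theorem \ref{thm-range}(a) is sharp in every
codimension $3\le q\le n$. One might hope for its exact converse, that is, for
$\kappa=1$. We show in Proposition \ref{prop-A4} that this fails for $n=3$.
We do not determine the best $\kappa$.

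Several ingredients have K\"ahler--Einstein predecessors. Smooth compactness
under an $L^n$ bound goes back to Tian \cite{Ti}. For compact solitons, the
case $\Phi=t^n$ of Theorem \ref{thm-smooth}(b) could also be assembled from
\cite{CS,GPSS} and Schlessinger's rigidity theorem \cite{Sc}. Chen and
Donaldson \cite{CD} used the rigidity of quotient singularities to control
Einstein metrics by their $L^2$ energy, and Lemmas \ref{lem-flat} and
\ref{lem-zero} adapt their approach. The non-strict inequality $q\ge p$
corresponds to the estimate of Cheeger, Colding and Tian \cite{CCT}. For
noncollapsed Einstein metrics the general a priori bound is in $L^2$
\cite{JN}. As far as we know, the estimate \eqref{eq-main}, Theorem
\ref{thm-range}(b), Theorem \ref{thm-pointwise} and Corollary \ref{cor-gap}
are new even for K\"ahler--Einstein metrics.

The proofs proceed in the following steps.
\begin{enumerate}
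\item Small $L^2$ energy on an \emph{annulus} bounds the curvature at its
centre. So a point of large curvature costs energy at every larger scale.
This gives Theorems \ref{thm-smooth}(a),(b) and \ref{thm-range}(a).
\item The Jacobian of a bounded holomorphic map is polynomially small where
the curvature is large.
\item Jacobians can be completed to a finite map to $\CC^n$ of bounded degree.
Such a map has H\"older continuous inverse branches, so points of large
curvature lie near a subvariety.
\item Counting sections bounds the covering numbers of this subvariety. We
then apply the codimension four estimate in each ball of the cover.
\end{enumerate}

\section{Perelman's entropy and uniform bounds}

Normalize $f$ by $R+|\nabla f|^2=2f$. By \cite{GPSS} and \cite[Theorem
0.1]{JZ}, every soliton has $\mu(g,1/2)\ge-A(n)$. By \cite{GPSS}, compact
solitons have diameter at most $D(n)$. We work at bounded distance from $o$.
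Constants $c,C$ depend on $n$ and on that bound, and so only on $n$ in the
compact case.

In this region $f$ and $|\nabla f|$ are bounded, and $e^{-f/(n-1)}g$ has
bounded Ricci curvature \cite{ZZ}. Define the curvature scale
$$\rho(x)=\sup\{r\le1:\ |\rem|\le r^{-2}\text{ on }B(x,r)\},$$
so that $|\rem|\le\rho^{-2}$. A \emph{blow-up sequence} is a sequence
$(M_i,r_i^{-2}g_i,x_i)$ with $r_i\to0$. A dyadic number $r\le\delta$ is a
\emph{$\delta$-conical scale} at $x$ if $B(x,r/\delta)$ is within pointed
Gromov--Hausdorff distance $\delta r$ of a ball about the vertex of a metric
cone. The theories of Cheeger--Colding \cite{CC} and Cheeger--Naber \cite{CN},
transferred to solitons in \cite{ZZ,TZ,LLW}, give the following.

\begin{enumerate}
\item[(P1)] For $r\le1$ we have $cr^{2n}\le\vol B(x,r)\le Cr^{2n}$, and a
uniform local Sobolev inequality holds.
\item[(P2)] A blow-up sequence subconverges, with convergence of volumes, to a
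space $Y$. The metrics and complex structures converge smoothly on the regular
set, which is connected. A point $\lim y_i$ is singular if and only if
$\rho(y_i)/r_i\to0$. Tangent cones of $Y$ are metric cones. The same holds
with $r_i=1$.
\item[(P3)] At each point, all but $C(\delta)$ of the dyadic scales $r\le1$
are $\delta$-conical.
\item[(P4)] For $r\le s\le1$ and $\eta>0$,
$$\vol\big(B(x,s)\cap\{\rho<r\}\big)\le C(\eta)\,(r/s)^{4-\eta}s^{2n}.$$
In particular, singular sets have real codimension at least four.
\end{enumerate}

Give $L=K_M^{-1}$ the Hermitian metric $e^{-f}\omega^n$. By
\eqref{eq-soliton} its curvature is $\omega$. H\"ormander's theorem solves
$\bar\partial u=v$ for $\bar\partial$-closed $L^k$-valued $(0,1)$-forms $v$,
with
\begin{equation}\label{eq-horm}
\int_M|u|^2e^{-f}dV\le\frac1{k+1}\int_M|v|^2e^{-f}dV .
\end{equation}
If $k\ge0$, $r\le1$, $kr^2\le1$, and $s$ is a holomorphic section of $L^k$
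over $B(x,r)$, then
\begin{equation}\label{eq-grad}
|s|(x)+r|\nabla s|(x)\le Cr^{-n}\|s\|_{L^2(B(x,r))} .
\end{equation}
This is the Moser iteration of \cite{PSS}, carried out with cutoff functions.
The Hessian of $f$ in Bochner's formula is integrated by parts, so that only
$|\nabla f|$ enters. We also need the partial $C^0$ estimate at all scales.

\begin{lemma}\label{lem-peak}
Let $M$ be compact, $x\in M$, and let $k$ be a positive multiple of $m$. There
is $s\in H^0(M,L^k)$ with $|s|(x)=1$ and $\int_M|s|^2\le Ck^{-n}$. It
satisfies $|s|\le C$ and $|\nabla s|\le Ck^{1/2}$.
\end{lemma}

\begin{proof}
Consider any sequence $(M_i,k_ig_i,x_i)$ with integers $k_i\ge1$, and pass to
a limit. The construction of \cite[\S3.2]{DS1}, adapted to solitons in
\cite{PSS}, transplants a cut-off Gaussian section from a tangent cone at the
limit point. It uses only (P1)--(P4), \eqref{eq-horm} and \eqref{eq-grad}. It
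produces an integer $t$, a constant $B$ and, along a subsequence, sections of
$L^{tk_i}$ with $|s|(x_i)=1$ and $\int|s|^2\le Bk_i^{-n}$.

Arguing by contradiction, we find $T$ and $B$, depending only on $n$, such
that every $(M,k,x)$ admits such a section with some $t\le T$. It is bounded
by \eqref{eq-grad}. If $T!$ divides $m$, its power $s^{m/t}\in H^0(L^{mk})$
has the required properties.
\end{proof}

We call $s$ a \emph{peak section} at $x$. It follows that an orthonormal basis
$s_0,\dots,s_N$ of $H^0(L^m)$ has $c\le\sum|s_a|^2\le C$, and that the maps
$F_i$ and $F$ are $C(n)$-Lipschitz.

\section{$\epsilon$-regularity on annuli}

In this section the solitons need not be compact. Along a blow-up sequence,
lengths and integrals refer to the rescaled metrics.

\begin{lemma}\label{lem-flat}
Suppose that a blow-up sequence converges to $Y=\CC^{n-j}\times\CC^j/\Gamma$,
based at the origin, where $j\ge2$ and $\Gamma\subset U(j)$ is nontrivial and
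acts freely on $S^{2j-1}$. Then $j=2$, and $\int_{B(x_i,2)}|\rem|^2$ does not
tend to zero.
\end{lemma}

\begin{proof}
Write $(z,w)$ for the coordinates on $\CC^{n-j}\times\CC^j$, and put
$\varphi=(|z|^2+|w|^2)/2$. Choose multiples $k_i$ of $|\Gamma|$ with
$k_ir_i^2\to1$. On the regular part of $Y$, the bundles $L^{k_i/|\Gamma|}$
with their connections subconverge. The limit differs from the trivial bundle
with weight $e^{-\varphi/|\Gamma|}$ by a flat unitary bundle. The regular part
has fundamental group $\Gamma$, so $L^{k_i}$ converges to the trivial bundle
with weight $e^{-\varphi}$.

Multiply the sections $1,z_1,\dots,z_{n-j}$ of this bundle by cutoff functions
that exhaust the regular part. As the singular set has real codimension at
least four, the $L^2$ norms of their $\bar\partial$ can be made arbitrarily
small. Transplant them to $M_i$ and correct them by \eqref{eq-horm}. A diagonal
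argument gives holomorphic sections $\sigma_0,\dots,\sigma_{n-j}$ for which
$$\varphi_i=-\log|\sigma_0|^2\to\varphi,\qquad
\zeta_i=(\sigma_1/\sigma_0,\dots,\sigma_{n-j}/\sigma_0)\to z .$$
The convergence is smooth on the regular part. By \eqref{eq-grad} it is
uniform on $B(x_i,2)$, and $|\nabla\zeta_i|\le C$ there.

For a regular value $a$ of $\zeta_i$ with $|a|\le1/2$, put
$$W=B(x_i,2)\cap\{\zeta_i=a,\ \varphi_i\le1/2\}.$$
If $j=n$ we omit the condition on $\zeta_i$. Since $\varphi_i$ is strictly
plurisubharmonic, $W$ is a compact Stein domain of dimension $j$. Its boundary
is smoothly close to a round $S^{2j-1}/\Gamma$, uniformly in $a$. Every
component of $W$ has boundary, so $W$ is connected.

Suppose that $j\ge3$. We use an argument from \cite{EKP}. The domain $W$ is
built from $\partial W$ by attaching handles of index at least $j$. Hence
$\pi_1(\partial W)\to\pi_1(W)$ is an isomorphism. By Gray's stability theorem,
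the universal cover of $W$ is a Stein filling of the standard contact sphere.
The Eliashberg--Floer--McDuff theorem \cite{Mc} says that such a filling is
diffeomorphic to a ball. Then $|\Gamma|\,\chi(W)=1$, which is impossible.

So $j=2$, and we slice as in \cite{CCT}. Along $\partial W$, the
$(1,0)$-gradients of $\varphi_i$ and of the components of $\bar\zeta_i$ are
$n-1$ independent sections of $T^{1,0}M_i$. The integral over $W$ of the second
Chern form of $g_i$ is therefore an integer plus a transgression integral over
$\partial W$. The latter converges to its value in the flat model. That value
is $-1$ for the sphere in $\CC^2$, and so it is $-1/|\Gamma|$ for the quotient.
The Chern form is bounded by $C|\rem|^2$, so $\int_W|\rem|^2\ge c/|\Gamma|$ for
large $i$. Now integrate over $a$, using the coarea formula and
$|\nabla\zeta_i|\le C$.
\end{proof}

\begin{lemma}\label{lem-zero}
Suppose that a blow-up sequence converges to $Y$, that $y_i\to y\in Y$, and
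that $\int_{B(y_i,s)}|\rem|^2\to0$ for some $s>0$. Then $y$ is regular.
\end{lemma}

\begin{proof}
By a diagonal argument, each iterated tangent cone at $y$ is the limit of a
blow-up sequence along which $\int|\rem|^2\to0$ on bounded sets. In particular
its regular part is flat.

Suppose that $y$ is singular. Passing to a tangent cone at a singular point
off the Euclidean factor enlarges that factor. So some iterated tangent cone is
$\mathbb R^a\times C(Z)$ with singular set exactly $\mathbb R^a\times\{0\}$.
Here $Z$ is connected, has constant curvature one, and has dimension at least
three. The cone is thus $\mathbb R^a\times\mathbb R^b/\Gamma$, with
$\Gamma\ne1$ acting freely on the sphere. The group commutes with the parallel
complex structure, so its fixed space $\mathbb R^a$ is complex. This
contradicts Lemma \ref{lem-flat}.
\end{proof}

\begin{theorem}\label{thm-annulus}
There are $\theta,\epsilon_0\in(0,1)$ such that, if $r\le\theta$ and
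$\rho(x)\le\theta r$, then
$$\int_{B(x,r)\setminus B(x,\theta r)}|\rem|^2\,dV\ge\epsilon_0r^{2n-4}.$$
\end{theorem}

\begin{proof}
We claim that for some $\delta>0$, every $\delta$-conical scale $s\ge\rho(x)$
satisfies
$$\int_{B(x,2s)\setminus B(x,s)}|\rem|^2\ge\delta s^{2n-4}.$$
Otherwise there is a blow-up sequence, with $\rho(x_i)\le r_i$, which
converges to a metric cone and whose energy on the annulus tends to zero. By
Lemma \ref{lem-zero} the cone is smooth and flat away from its vertex, so it
is $\CC^n/\Gamma$. As $n\ge3$, Lemma \ref{lem-flat} gives $\Gamma=1$. The
sequence then converges smoothly to $\CC^n$, so $\rho(x_i)/r_i\to\infty$. This
contradiction proves the claim.

By (P3) we can choose $\theta$ so that $[\theta r,r/2]$ always contains a
$\delta$-conical scale. Take $\epsilon_0=\delta\theta^{2n-4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-smooth}(a) and (b)]
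Let $\rho(x)/\theta\le r\le\theta$ and $A_r=B(x,r)\setminus B(x,\theta r)$. By
(P1), for small $c_1$ the part of $A_r$ where $|\rem|\le c_1r^{-2}$ carries
energy at most $\epsilon_0r^{2n-4}/2$. Since $\Phi(t)/t^2$ is nondecreasing,
Theorem \ref{thm-annulus} gives
$$\int_{A_r}\Phi(|\rem|)\ge
\frac{\Phi(c_1r^{-2})}{c_1^2r^{-4}}\cdot\frac{\epsilon_0}2r^{2n-4}
=c\,r^{2n}\Phi(c_1r^{-2}).$$
Integrate with respect to $dr/r$. Each point belongs to $A_r$ for a set of $r$
of measure at most $\log(1/\theta)$. With $t=c_1r^{-2}$ we obtain
$$\int_{c_1\theta^{-2}}^{c_1\theta^2\rho(x)^{-2}}\frac{\Phi(t)}{t^{n+1}}\,dt
\le C\int_{B(x,1)}\Phi(|\rem|).$$
As $|\rem|(x)\le\rho(x)^{-2}$, this proves (a). Under the hypotheses of (b),
it bounds the curvature on each $B(o_i,D)$ uniformly in $i$. Smooth
subconvergence follows from (P2). In the compact case the diameters are
bounded, so the limit is compact.
\end{proof}

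\section{The singular set of a limit}

From now on the solitons are compact and $M_i\to X$. If $y_i\to y\in\cS$, then
$\rho(y_i)\to0$. Theorem \ref{thm-annulus} gives
\begin{equation}\label{eq-density}
\liminf_i\int_{B(y_i,r)}|\rem|^2\ge\epsilon_0r^{2n-4}\qquad(r\le\theta).
\end{equation}
For $S\subset\cS$ let $P_S(r)$ be the largest number of points of $S$ at
mutual distance greater than $2r$. Since $F$ is Lipschitz, Hausdorff measure
in $\PP^N$ satisfies
\begin{equation}\label{eq-pack}
\liminf_{r\to0}\,r^{2d}P_S(r)\ge c\,\mathcal H^{2d}(F(S)).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-range}(a)]
Suppose that $x\in\cS$ and that the curvature is bounded in $L^p$ on
$B(x_i,2s)$. Let $S=\cS\cap B(x,s)$. Since $p>2$, the functions $|\rem|^2$ are
equi-integrable, and $\cS$ has volume zero. So \eqref{eq-density} passes to
the regular part of the limit. By H\"older's inequality,
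$$\int_{\bar B(y,r)\cap\cR}|\rem|^p\ge c\,r^{2n-2p}$$
for all $y\in S$ and all small $r$. Summing over disjoint balls gives
$$c\,r^{2n-2p}P_S(r)\le\int_{\cR\cap\{\dist(\cdot,S)\le r\}}|\rem|^p .$$
By Fatou's lemma $|\rem|^p$ is integrable on $\cR\cap B(x,2s)$, so the right
side tends to zero with $r$. On the other hand
$\mathcal H^{2n-2q(x)}(F(S))>0$. Comparing with \eqref{eq-pack}, we get
$p<q(x)$.
\end{proof}

\begin{proposition}\label{prop-quantum}
If $\cS$ has a component of codimension two, then for every $T$,
$$\liminf_i\int_{\{|\rem|>T\}}|\rem|^2\ge c(n).$$
\end{proposition}

\begin{proof}
By \eqref{eq-density} and (P1), the left side is at least
$P_{\cS}(r)(\epsilon_0r^{2n-4}-CT^2r^{2n})$. A projective variety of dimension
$n-2$ has at least the volume of $\PP^{n-2}$. Let $r\to0$ and use
\eqref{eq-pack}.
\end{proof}

\section{Curvature bounds away from subvarieties}

\subsection{Jacobians, finite maps and covering numbers}

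\begin{lemma}\label{lem-jac}
There is $\beta=\beta(n)>0$ such that, if $h_1,\dots,h_n$ are holomorphic on
$B(x,r_1)$ with $|h_a|\le1$, then
$$|dh_1\wedge\dots\wedge dh_n|(x)\le C(n,r_1)\,\rho(x)^\beta .$$
\end{lemma}

\begin{proof}
Subtract constants so that $h_a(x)=0$. We may assume that the $h_a$ are
linearly independent. Consider the Hermitian matrix
$$H(r)=\Big(r^{-2n-2}\int_{B(x,r)}h_a\bar h_b\,dV\Big)_{a,b}.$$
Clearly $\det H(r/2)\le C\det H(r)$. Applying \eqref{eq-grad} to an
orthonormal basis of the span of the $h_a$ gives
\begin{equation}\label{eq-det}
|dh_1\wedge\dots\wedge dh_n|^2(x)\le C\det H(r).
\end{equation}
We claim that for some $\delta>0$, every $\delta$-conical scale
$r\in[\rho(x),r_1]$ satisfies
$$\det H(r/2)\le(1-\delta)\det H(r).$$
Given this, iterate over the dyadic scales between $r_1$ and $\rho(x)$. The
lemma follows from (P3) and \eqref{eq-det}.

Suppose that the claim fails. The ratio of determinants does not depend on the
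basis. So we obtain a blow-up sequence with $\rho(x_i)\le r_i$, converging to
a metric cone $Y$, and functions with $H(1)=I$ in the rescaled metrics. By
\eqref{eq-grad} they converge locally uniformly on the unit ball. The limits
$h_a$ are harmonic, are holomorphic on the regular set, and vanish at the
vertex. They satisfy $H(1)\le I$ and $\det H(1/2)\ge1$.

Expand the $h_a$ in homogeneous harmonic functions. By the Lichnerowicz--Obata
theorem on the link \cite{Ke}, all positive degrees are at least one, and the
functions of degree one are the linear functions on the Euclidean factor of
$Y$. Hence $H(1/2)\le H(1)$, and so both equal $I$. Thus the $h_a$ are
independent and of degree one. Their real and imaginary parts are then $2n$
independent linear functions, so $Y=\mathbb R^{2n}$. By (P2) we get
$\rho(x_i)/r_i\to\infty$, a contradiction.
\end{proof}

Let $\BB$ be the unit ball in $\CC^n$. The idea of deriving H\"older estimates
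from the partial $C^0$ estimate appears in \cite{GKSS}. We need the following
local form, in which the exponent does not depend on $A$.

\begin{lemma}\label{lem-holder}
Let $U\subset M$ be open, and let $G:U\to\BB$ be a finite proper holomorphic
map of degree at most $d$. Let $k_0$ be a multiple of $m$, and let $e$ be a
nowhere zero holomorphic section of $L^{k_0}|_U$ with $\osc_U\log|e|\le A$.
There are $\alpha=\alpha(n,d)>0$ and $B=B(n,d,A)$ such that, for
$\delta\le1/B$, every connected component of $G^{-1}(\delta\BB)$ has diameter
at most $Bk_0^{-1/2}\delta^\alpha$ in $M$.
\end{lemma}

\begin{proof}
Let $k$ be a multiple of $k_0$ and write $e_k=e^{k/k_0}$. Let $U_1$ be a
component of $G^{-1}(\delta\BB)$ with $\osc_{U_1}\log|e_k|\le a$. We show that
there is $\tau=\tau(n,d,a)$ such that each component $U_2\subset U_1$ of
$G^{-1}(\tau\delta\BB)$ satisfies
\begin{equation}\label{eq-step}
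\osc_{U_2}\log|e_k|\le a_0(n),\qquad \diam\,U_2\le C(n)k^{-1/2}.
\end{equation}

Fix $y\in U_2$ and scale $e$ so that $|e|(y)=1$. Let $s\in H^0(L^k)$ be a peak
section at $y$, and put $h=s/e_k$. Then $|h(y)|=1$ and $|h|\le C\exp(a)$ on
$U_1$. The polynomial
$$P(w,T)=\prod_{x\in U_1\cap G^{-1}(w)}(T-h(x)),$$
with multiplicities, has degree at most $d$. Its coefficients are holomorphic
on $\delta\BB$ and bounded in terms of $n,d,a$. Since $P(G(x),h(x))=0$, the
Schwarz lemma gives $|P(0,h)|\le C'\tau$ on $U_2$, with $C'=C'(n,d,a)$. So for
small $\tau$ the connected set $h(U_2)$ lies within $(C'\tau)^{1/d}$ of the
roots of $P(0,\cdot)$, and has diameter at most $2d(C'\tau)^{1/d}\le1/2$.

Thus $|h|\ge1/2$ on $U_2$, and $|e_k|\le2|s|\le C(n)$ there. As $y$ was
arbitrary, the first bound in \eqref{eq-step} follows. It implies that
$|s|=|h||e_k|\ge c(n)$ on $U_2$. By \eqref{eq-grad} and
$\int|s|^2\le Ck^{-n}$, at most $C(n)$ disjoint balls of radius $k^{-1/2}$ are
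centred in $U_2$. Since $U_2$ is connected, the second bound follows.

Apply \eqref{eq-step} first with $k=k_0$ and $a=A$, and then repeatedly with
$k=2^jk_0$ and $a=2a_0$. The components over the ball of radius
$\tau(n,d,A)\,\tau(n,d,2a_0)^j$ then have diameter at most
$C(2^jk_0)^{-1/2}$. This proves the lemma.
\end{proof}

\begin{lemma}\label{lem-cover}
A subvariety $V\subset M$ of pure dimension $d$ is covered by
$C(n)(L^d\cdot V)\,r^{-2d}$ balls of radius $r$, for every $r\le1$.
\end{lemma}

\begin{proof}
We may assume that $V$ is irreducible. Let $y_1,\dots,y_P$ be a maximal
$r$-separated subset of $V$. Choose a multiple $k$ of $m$ with
$4r^{-2}\le k\le Cr^{-2}$. Consider the evaluation map
$$E:H^0(M,L^k)\to\bigoplus_{a=1}^PL^k_{y_a}.$$
The balls $B(y_a,k^{-1/2})$ are disjoint, so \eqref{eq-grad} bounds the
squared operator norm of $E$ by $Ck^n$. By Lemma \ref{lem-peak}, its squared
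Hilbert--Schmidt norm is at least $cPk^n$. Hence $P\le C\operatorname{rank}E$.
Finally,
$$\operatorname{rank}E\le h^0(V,L^k)\le k^d(L^d\cdot V)+d,$$
because a nondegenerate projective variety has degree greater than its
codimension.
\end{proof}

\subsection{The pointwise estimate and higher integrability}

\begin{proof}[Proof of Theorem \ref{thm-pointwise}]
Write $q=q(x)$, and let $s_0,\dots,s_N$ be the sections defining $F_i$. For
$I=(a_0,\dots,a_n)$ put
$$J_I=\sum_{j=0}^n(-1)^js_{a_j}\,\nabla s_{a_0}\wedge\dots\wedge
\widehat{\nabla s_{a_j}}\wedge\dots\wedge\nabla s_{a_n}.$$
This is a holomorphic section of $K\otimes L^{m(n+1)}=L^\ell$, where
$\ell=m(n+1)-1$. Near any point, some $|s_b|$ is bounded below on a ball of
uniform size. There $J_I/s_b^{n+1}$ is a combination, with bounded
coefficients, of Jacobians of the functions $s_a/s_b$. Since $f$ is bounded,
Lemma \ref{lem-jac} gives
\begin{equation}\label{eq-J}
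|J_I|\le C\rho^\beta\qquad\text{on }M_i .
\end{equation}
The sections $J_I^m$ converge smoothly on $\cR$, and by \eqref{eq-grad} they
converge uniformly. By normality, their limits are sections of
$\mathcal O_X(\ell)$. These vanish on $\cS$ by \eqref{eq-J}. They have no
common zero on $\cR$, where $F$ is an immersion.

Choose general linear combinations $\sigma_1,\dots,\sigma_q$ of the limit
sections. Their common zero set has codimension $q$ at $x$, because no
subvariety through $x$ of smaller codimension lies in $\cS$. Let
$\sigma_{q+1},\dots,\sigma_n$ be the $\ell$-th powers of general linear forms
vanishing at $x$. Choose $b$ with $s_b(x)\ne0$. Then $x$ is an isolated zero
of
$$G=(\sigma_1,\dots,\sigma_n)/s_b^\ell .$$

Using the same coefficients, define $\sigma_a$ and $G_i$ on $M_i$. There are
$r_1,\delta_1>0$ such that, for large $i$, we have $|s_b|\ge\delta_1$ on
$B(x_i,r_1)$ and $|G_i|>2\delta_1$ on its boundary. So $G_i$ maps
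$$U_i=B(x_i,r_1)\cap\{|G_i|<2\delta_1\}$$
properly to $2\delta_1\BB$. Its fibres are compact analytic subsets of the
affine variety $\{s_b\ne0\}$, and hence are finite.

Let $V_i$ be the union of the components of codimension $q$ of
$\{\sigma_1=\dots=\sigma_q=0\}\subset M_i$. As $G_i$ is finite, $V_i\cap U_i$
is the preimage of the linear space $\Pi=\{w_1=\dots=w_q=0\}$. The degree of
$F_i(M_i)$ is at most $C(n)$, by the volume bound. So B\'ezout's inequality
bounds both $\deg G_i|_{U_i}$ and $L^{n-q}\cdot V_i$ by $C(n)$. The covering
statement is now Lemma \ref{lem-cover}.

Choose $r_0<r_1$ so that $|G_i|<\delta_1$ on $B(x_i,r_0)$ for large $i$, and
let $y$ be in this ball. In what follows $\Lambda$ denotes constants
independent of $i$ and $y$. By \eqref{eq-J},
$$\dist(G_i(y),\Pi)<\delta:=\Lambda\rho(y)^\beta .$$
Apply Lemma \ref{lem-holder} over the ball of radius $\delta_1$ about
$G_i(y)$, with $e=s_b$. If $\delta$ is small, the component of
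$G_i^{-1}(G_i(y)+\delta\BB)$ through $y$ has diameter at most
$\Lambda\delta^\alpha$. This component maps onto $G_i(y)+\delta\BB$, so it
meets $V_i$. With $\kappa=\min(1,\alpha\beta)$, which depends only on $n$, we
obtain
\begin{equation}\label{eq-near}
\dist(y,V_i)\le\Lambda\,\rho(y)^\kappa\qquad(y\in B(x_i,r_0)).
\end{equation}
If $\delta$ is not small, \eqref{eq-near} follows from the diameter bound.
Since $|\rem|\le\rho^{-2}$, the theorem is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-range}(b)]
We may assume that $x\in\cS$. Take $\Lambda\ge1$ in \eqref{eq-near}, and for
small $r$ put $s=\Lambda r^\kappa\ge r$. The set $B(x_i,r_0)\cap\{\rho<r\}$
lies within distance $s$ of $V_i$. So it is covered by $Cs^{2q-2n}$ balls of
radius $2s$. Applying (P4) in each of them gives
$$\vol\big(B(x_i,r_0)\cap\{\rho<r\}\big)\le C(\eta)\,s^{2q}(r/s)^{4-\eta}
\le C(\eta,\Lambda)\,r^{4+2\kappa(q-2)-\eta}$$
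for every $\eta>0$. Hence $\int_{B(x_i,r_0)}\rho^{-2p}$ is bounded whenever
$p<2+\kappa(q-2)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-gap}]
Take $\epsilon$ smaller than $\kappa$ and than the constant in Proposition
\ref{prop-quantum}. Then (a) implies (b), by Theorem \ref{thm-range}(b) and the
compactness of $X$. Clearly (b) implies (c), and (c) implies (d) by
Chebyshev's inequality. Proposition \ref{prop-quantum} shows that (d) implies
(a).
\end{proof}

\section{Examples}

The examples in this section are K\"ahler--Einstein. They are not used in the
proofs above.

\subsection{Ordinary double points}

\begin{proof}[Proof of Theorem \ref{thm-smooth}(c)]
Let $X\subset\PP^{n+2}$ be given by $\sum u_j^2=\sum\lambda_ju_j^2=0$, where
$\lambda_0=\lambda_1$ and there is no other coincidence among the $\lambda_j$.
It has two ordinary double points and is GIT polystable. By Spotti and Sun
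\cite{SS}, it is the limit of smooth K\"ahler--Einstein intersections of two
quadrics $M_i$. Since $X$ is singular, $Q_i\to\infty$.

We claim that every blow-up limit of $M_i$ has at most one singular point. We
use three facts.
\begin{enumerate}
\item The metric tangent cone at an ordinary double point is the Stenzel cone
$C_n=\{\sum_{j=0}^nu_j^2=0\}$; see \cite{HS,LWX}.
\item Along a subsequence, the blow-up limits at given points $y_i\to y$ form,
up to scaling, a finite chain. It starts with the tangent cone at $y$. Cones
alternate with spaces $Z$, and the neighbours of $Z$ are its tangent cones at
infinity and at the base point \cite{Su}.
\item Each $Z$ is a normal affine variety, whose algebraic and metric singular
sets agree. The associated graded ring of its functions of polynomial growth
degenerates equivariantly to the ring of its tangent cone at infinity
\cite{DS2}.
\end{enumerate}
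If the tangent cone of $Z$ at infinity is $C_n$, the third fact shows that $Z$
is a quadric in $\CC^{n+1}$ with nondegenerate leading term. So $Z$ is smooth
or has a single ordinary double point, and its tangent cones are $\CC^n$ or
$C_n$. If the tangent cone at infinity is $\CC^n$, then $Z=\CC^n$. The claim
follows by induction along the chain.

Let $x_i$ minimize $\rho$ in a small fixed neighbourhood of one of the nodes.
Then $\rho(y)\ge c\,\dist(y,x_i)$ in that neighbourhood. Otherwise, rescaling
by $\dist(y_i,x_i)$ for a violating sequence $y_i$ would give a blow-up limit
with two singular points. By (P1) it follows that
$$\vol\{|\rem|>t\}\le Ct^{-n}\qquad(t\ge1).$$
Summing over the sets $\{2^j<|\rem|\le2^{j+1}\}$ gives the required bound on
$\int\Phi(|\rem|)$.
\end{proof}

Take this example in dimension $q$, where $3\le q\le n$, and multiply it by
$\PP^{n-q}$. The limit is singular in codimension $q$, and the curvature is
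bounded in $L^p$ for all $p<q$. So Theorem \ref{thm-range}(a) is sharp. It
fails for $p=2$, as one sees from K\"ahler--Einstein surfaces converging to a
singular orbifold, multiplied by $\PP^{n-2}$.

\subsection{A singularity of type $A_4$}

\begin{proposition}\label{prop-A4}
There are K\"ahler--Einstein cubic threefolds $M_i\to X$ such that $X$ has
isolated singularities and $\int_{M_i}|\rem|^p\to\infty$ for some $p<3$.
\end{proposition}

\begin{proof}
Let $X$ be a GIT stable cubic threefold with a point $x$ of type $A_4$
\cite{Al}, given locally by $u_1^2+u_2^2+u_3^2=z^5$. Its singularities are
isolated, and by \cite{LX} it is a limit of smooth K\"ahler--Einstein cubics.
Lemma \ref{lem-peak} and \eqref{eq-grad} pass to $X$. So Lemma
\ref{lem-holder} holds for open subsets of $\cR$. Theorem \ref{thm-annulus}
holds for balls compactly contained in $\cR$.

The weights $(2,2,2,1)$ degenerate the singularity to the flat cone
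$Y=\CC\times\CC^2/\{\pm1\}$. By \cite{LiX,LWX}, $Y$ is the metric tangent cone
at $x$, and these weights give the metric orders of vanishing. Let $r\to0$
along a suitable sequence. Let $z'$ and $u'=(u_1',u_2',u_3')$ be orthonormal
bases of $\CC z$ and of $\operatorname{span}(u_a)$, for the mean square norm on
$B(x,r)$. By \cite[\S3.2]{DS2}, they converge after rescaling to independent
homogeneous functions on $Y$ of degrees $1$ and $2$. The normalizing factors
are $r^{1+o(1)}$ and $r^{2+o(1)}$. The equation thus becomes
$$Q_r(u')=tz'^5,\qquad 0<|t|=r^{1+o(1)},$$
where $Q_r$ is a quadratic form of norm one.

Up to a scalar, the only quadratic relation among the functions of degree two
on $Y$ is the rank three equation of $\CC^2/\{\pm1\}$. Hence the limit of $Q_r$
is nondegenerate, and the limit of $(z',u')$ embeds $Y$ properly in $\CC^4$.
After a bounded linear change we may assume that $Q_r=\sum u_a'^2$. The
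connected set $\{|(z',u')|\le10\}$ then lies in $B(x,Cr)$. A peak section $e$
at $x$, with $k_0$ a small constant times $r^{-2}$, satisfies
$1/2\le|e|\le C$ on that ball.

For $2\le|a|\le3$, the map $G=(z'-a,u_1',u_2')$ is a branched double cover of
$\BB$. The two-sphere
$$S_a=\{z'=a,\ u'\in(ta^5)^{1/2}\mathbb R^3\}$$
lies over the ball of radius $C|t|^{1/2}\le r^{1/3}$. By Lemma
\ref{lem-holder}, its diameter is less than $\lambda=Cr^{1+\alpha/3}$.

The part of the hypersurface where $|z'-a|<1$ is the product of a disc and a
smooth affine quadric, and $S_a$ generates its second homology. Since $z'$ is
$C/r$-Lipschitz, $S_a$ is not contractible in $B(y,\lambda)$ for $y\in S_a$. So
the injectivity radius at $y$ is at most $\lambda$. By noncollapsing,
$\rho(y)\le C\lambda$. Theorem \ref{thm-annulus} and H\"older's inequality now
give
$$\int_{B(y,C\lambda)}|\rem|^p\ge c\lambda^{6-2p}\qquad(p\ge2).$$
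Varying $a$, we find $c(r/\lambda)^2$ disjoint balls of this kind. Therefore
$$\int_{\cR}|\rem|^p\ge c\,r^2\lambda^{4-2p}.$$
The right side tends to infinity if $p>2+(1+\alpha/3)^{-1}$, and this
threshold is less than $3$. Fatou's lemma completes the proof.
\end{proof}

\end{document}
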